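# A Complete Criterion for Recovering Disease Models under Outcome-Dependent Selection in Multi-Cohort Studies

Claude

*Autonomous unpublished manuscript*

## Abstract

Cohorts built from electronic health records (EHRs) are often selected on the disease under study. Standard corrections assume that every selection variable is also measured in an external probability sample. We determine exactly when a correction is possible. The setting is any directed acyclic graph whose variables are recorded in $K$ cohorts with unknown selection probabilities, together with an external sample on any subset of the variables. For every conditional or interventional distribution, we give a necessary and sufficient graphical condition for recoverability, checkable in polynomial time, and an identifying formula. The cohorts matter only through the selection variables that they all share. For fully measured diagrams with unrestricted state spaces, this settles the problem of recovery with external data left open by Bareinboim, Tian and Pearl (2014). We then show that unmeasured variables rule out any such criterion unless P = NP: recoverability of a causal effect from one cohort is NP-hard to decide. The construction also gives a recoverable effect that do-calculus cannot derive, and on which an algorithm previously reported to be complete fails.

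## 1 Introduction

Hospital biobanks recruit through several clinics, each with its own selection mechanism. Kundu et al. (2024) developed a doubly robust estimator of the disease model $P(D\mid Z)$ for this situation. It requires an external probability sample that records every variable affecting selection into any cohort. A national survey may well omit some of these variables. This raises a question that precedes the choice of estimator: for which selection diagrams, and which external variables, is the disease model determined by the data?

Complete answers are available for special cases without external data. Bareinboim et al. (2014) showed that $P(Y\mid Z)$ is then recoverable exactly when $Z$ separates $Y$ from the selection node. Bareinboim and Tian (2015) treated unconditional causal effects in fully measured diagrams, and proposed the algorithm RC for diagrams with unmeasured variables. Correa et al. (2019) state that RC is complete.

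With external data, Bareinboim et al. (2014) and Correa et al. (2019) give sufficient conditions, and Correa et al. (2018) characterize recovery by covariate adjustment. Tikka et al. (2021) give a general search procedure whose completeness they leave open. To our knowledge, no necessary and sufficient condition was known, even for one fully measured cohort. Related work concerns generic recovery in discrete models (Evans and Didelez, 2015), restricted distribution classes (Qiu et al., 2026), and effects within the selected population (Abouei et al., 2024; Chen and Mooij, 2026).

In Section 3.3 we give the complete criterion for fully measured diagrams. It covers any number of cohorts, any external variables, and any conditional or interventional target. In Section 3.4 we prove that the problem is NP-hard once unmeasured variables are allowed, and that RC is incomplete for strictly positive distributions. Section 4 applies the criterion to multi-clinic designs. The proofs are in the Supplementary Materials.

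## 2 Problem Setup and Notations

Let $G$ be a directed acyclic graph (DAG) on a finite set $V$ of variables, and write $x=(x_v)_{v\in V}$ for their values. The *family* of $v$ is $\mathrm{fa}(v)=\{v\}\cup\mathrm{pa}(v)$, and $\mathrm{fa}(H)=\bigcup_{v\in H}\mathrm{fa}(v)$. The indicator $S_k$ records selection into cohort $k$. The following requirements form **Condition C1**.

- **Condition C1.1:** The population density is $p(x)=\prod_v p_v(x_v\mid x_{\mathrm{pa}(v)})$. The conditional densities are strictly positive, and the state spaces are arbitrary $\sigma$-finite measure spaces.
- **Condition C1.2:** $P(S_k=1\mid x)=\pi_k(x_{A_k})\in(0,1)$ for a known set $A_k\subseteq V$ and an unknown function $\pi_k$.
- **Condition C1.3:** The data are the cohort laws $p^{(k)}\propto p\,\pi_k$ for $k=1,\dots,K$, and the external marginal $p(x_T)$ for a known, possibly empty, set $T\subseteq V$.

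For $H\subseteq V$, put
$$q[H]=\prod_{v\in H}p_v,\qquad q_T[H]=\int q[H]\,dx_{H\setminus T}.$$

Let $Y,Z,I\subseteq V$ be disjoint, with $Y\neq\emptyset$. The *target* is $p(x_Y\mid x_Z,do(x_I))$, the conditional law of $Y$ given $Z$ under the density $q[V\setminus I]$. The disease model is the case $Y=\{D\}$, $I=\emptyset$.

The target is **recoverable** if any two models on the same state spaces that satisfy C1 and have the same data also have the same target. Identities between densities are meant almost everywhere. The symbol $x^0$ denotes a fixed reference value, chosen outside a null set.

## 3 Methods

### 3.1 Combining the cohorts

Let $A=A_1\cap\dots\cap A_K$. Put $\Phi^{(1)}=p^{(1)}$. For $k\ge2$, with $A'=A_1\cap\dots\cap A_{k-1}$, put
$$\Phi^{(k)}(x)=\Phi^{(k-1)}(x)\,\frac{p^{(k)}}{\Phi^{(k-1)}}\big(x_{A'},x^0_{V\setminus A'}\big).$$
If $\Phi^{(k-1)}/p$ depends only on $x_{A'}$, that ratio cancels, and $\Phi^{(k)}\propto p(x)\,\pi_k(x_{A'\cap A_k},x^0)$. By induction, the data determine a function
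$$\Phi_V:=\Phi^{(K)}=p(x)\,\pi(x_A)\tag{3.1}$$
with $\pi>0$ unknown. This is the usual argument for rebuilding a joint law from conditionals (Besag, 1974). We therefore add to $G$ one childless node $S$ with parents $A$, and set $\mathrm{fa}(S)=A$.

### 3.2 Graphical definitions

For $N\subseteq V$, two nodes are **$N$-linked** if their families share a variable outside $N$. These links define the $N$-components of any set of nodes. A set with a single $N$-component is $N$-connected.

For a $T$-connected set $C$, the **closure** $\mathrm{cl}(C)$ is the largest $T$-connected set $H\supseteq C$ in which every node has a directed path to $C$ inside $H$. To compute it, start from $V\cup\{S\}$ and alternate two pruning steps.

- **(P1)** Delete the nodes with no directed path to $C$ inside the current set.
- **(P2)** Delete the nodes outside the $T$-component that contains $C$.

Neither step deletes a node of any set $H$ with the stated properties, and the final set has them. This is the intrinsic closure of Richardson et al. (2023), with the variables outside $T$ in the role of hidden variables.

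**The selection side.** Put
$$F^+=\mathrm{cl}(\{S\}),\qquad F=F^+\setminus\{S\}.$$
The data will determine every mechanism $p_v$ with $v\notin F$.

**The target side.** Put $B=I\cup Z$. Let $V^*$ be the set of nodes in $V\setminus I$ that have a directed path to $Y\cup Z$ avoiding $I$. Paths of length zero are allowed throughout. Let $R$ be the union of the $B$-components of $V^*$ that meet $Y$. Call a $T$-component $C$ of $R$ **external** if

- **(E1)** $\mathrm{fa}(C)\cap(Y\cup B)\subseteq T$, and
- **(E2)** $\mathrm{cl}(C)=C$.

The external sample alone supplies the contribution of such a component. Let $E$ be the union of the remaining $T$-components of $R$, and put $M=(E\cup(R\cap T))\setminus Z$.

### 3.3 The recoverability criterion

**Theorem 3.1.** *Under Condition C1, the target $p(x_Y\mid x_Z,do(x_I))$ is recoverable if and only if*
$$\mathrm{fa}(E\cap F)\,\cap\,\mathrm{fa}(F^+\setminus E)\ \subseteq\ I\cup Z.\tag{3.2}$$
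*This condition can be checked in polynomial time. When it holds,*
$$p(x_Y\mid x_Z,do(x_I))\ \propto\int \Phi_F\big(x_{\mathrm{fa}(E\cap F)},x^0\big)\;q[E\setminus F]\prod_{C\text{ external}}q_T[C]\;dx_{M\setminus Y},\tag{3.3}$$
*where $\Phi_F=q[F]\,\pi$, and each factor is an explicit function of the data. When it fails, there are two models with countable state spaces and logistic selection probabilities that have the same data and different targets.*

The condition says that the undetermined mechanisms needed by the target meet the other undetermined mechanisms only in variables that the target holds fixed. Sufficiency is proved in Supplementary Section S2 and necessity in Section S3.

Necessity is the harder direction. We first translate a discrete Gaussian model in a direction that neither data source detects. We then carry the change to $Y$ in an encoded form that the external sample cannot read.

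### 3.4 Unmeasured variables

Now allow some nodes of $G$, outside $T\cup Y\cup B$, to be unmeasured in every sample. Condition (3.2) remains necessary, because hiding variables cannot separate two models. An efficient exact criterion is no longer available.

**Theorem 3.2.** *With unmeasured variables, deciding recoverability is NP-hard. This holds already for $K=1$, $T=Z=\emptyset$, $|Y|=1$ and $|I|=2$, with all selection variables measured. It holds for unrestricted state spaces and for finite ones.*

The smallest case of the construction is of separate interest. Write $a\leftrightarrow b$ for an unmeasured root whose only children are $a$ and $b$.

**Theorem 3.3.** *Let $K=1$ and $T=\emptyset$, and consider the diagram*
$$y\leftrightarrow r_1\leftrightarrow s_0\leftrightarrow r_2\leftrightarrow s_1\leftrightarrow r_3\leftrightarrow d,\qquad r_1,r_2,r_3\to d\to y,\qquad s_0\to S\leftarrow s_1.$$
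*The effect $p(x_y\mid do(x_d))$ is recoverable. For binary measured variables, no identifying formula is differentiable at the uniform cohort law. In particular, the effect has no do-calculus derivation.*

Both theorems are proved in Supplementary Section S4.

RC reports failure when every node is an ancestor of the outcome or of $S$, and every confounded component contains an ancestor of $S$. This diagram has both properties. The completeness statement of Correa et al. (2019) therefore does not hold over strictly positive distributions. Kivva et al. (2022) found that positivity also affects completeness proofs for identification from several experiments. Kivva et al. (2026) study the incompleteness of do-calculus in a more general identification setting.

## 4 Examples: Multi-Clinic Recruitment

### 4.1 No structural assumptions

**Corollary 4.1.** *If the population law is unrestricted apart from positivity, then $P(D\mid Z)$ is recoverable if and only if at least one of the following holds:*
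$$\bigcap_k A_k\subseteq T,\qquad \bigcap_k A_k\subseteq Z,\qquad Z\cup\{D\}\subseteq T.$$

*Proof.* Take a complete DAG that begins with $Z$, followed by $D$. Then $R=\{D\}$, and $E$ is empty exactly when $Z\cup\{D\}\subseteq T$. Otherwise $E=\{D\}$. In that case (3.2) holds exactly when $D\notin F$, since a node of $F$ shares its own variable with a child in $F^+$.

If $A\subseteq T$ then $F=\emptyset$, and if $A\subseteq Z$ then $D$ is not an ancestor of $S$. If all three inclusions fail, let $a$ be the last node of $A$. Then $\mathrm{fa}(a)\supseteq A\cup\mathrm{fa}(D)$, so $\{D,a,S\}$ is $T$-connected and $D\in F$. ∎

Kundu et al. (2024) require the *union* of the $A_k$ to lie in $T$. For identification, the *intersection* suffices. Suppose one clinic selects on cancer and diabetes, and another on cancer and depression. Then the population prevalence of cancer is the only external information needed.

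### 4.2 A selection variable missing from the external sample

Take $Z\to D\to W\to S\leftarrow Z$ and $T=\{D,W\}$. The exposure $Z$ affects selection directly and is not measured externally. Step (P2) deletes $W$, and step (P1) then deletes $D$. So $F=\{Z\}$ and $E=\{D\}$, and (3.2) holds. Explicitly, for any fixed $w$,
$$p(d\mid z)\ \propto\ \frac{p(z,d,w\mid S=1)}{p(w\mid d)}.$$
If the arrow $Z\to W$ is added, Corollary 4.1 shows that no method recovers the disease model.

## 5 Discussion

Theorem 3.1 decides from the diagram whether a given combination of cohorts and external variables determines the target. Theorem 3.2 shows that this cannot be done efficiently for all diagrams with unmeasured variables, unless P = NP.

**Advantages of the criterion:** It needs no parametric model and no assumption on the dependence between cohorts. Its failure excludes every identification strategy, including those outside do-calculus.

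**Limitations:** Necessity refers to unrestricted state spaces. If every variable is known to be finite, (3.2) remains sufficient but is not always necessary; Supplementary Section S5 gives an example. Our data also exclude the overlap between cohorts. If records are linked and the $S_k$ are conditionally independent, the overlap is a further source of identification, as in capture–recapture.

**Future Directions:** We leave open the exact criterion for finite state spaces. We also leave open the complexity of the problem with unmeasured variables when $I=\emptyset$ and $T\ne\emptyset$. Efficient and doubly robust estimators based on (3.3) remain to be developed.

## References

Abouei, A. M., Mokhtarian, E., Kiyavash, N. and Grossglauser, M. (2024). Causal effect identification in a sub-population with latent variables. *NeurIPS*.

Bareinboim, E. and Tian, J. (2015). Recovering causal effects from selection bias. *AAAI*.

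Bareinboim, E., Tian, J. and Pearl, J. (2014). Recovering from selection bias in causal and statistical inference. *AAAI*.

Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. *J. R. Stat. Soc. B* 36.

Chen, L. and Mooij, J. M. (2026). Complete causal identification from ancestral graphs under selection bias. arXiv:2603.26301.

Correa, J. D., Tian, J. and Bareinboim, E. (2018). Generalized adjustment under confounding and selection biases. *AAAI*.

Correa, J. D., Tian, J. and Bareinboim, E. (2019). Identification of causal effects in the presence of selection bias. *AAAI*.

Evans, R. J. (2018). Margins of discrete Bayesian networks. *Ann. Statist.* 46.

Evans, R. J. and Didelez, V. (2015). Recovering from selection bias using marginal structure in discrete models. *UAI Workshop on Advances in Causal Inference*.

Gold, E. M. (1978). Complexity of automaton identification from given data. *Information and Control* 37.

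Hirt, M. and Maurer, U. (2000). Player simulation and general adversary structures in perfect multiparty computation. *J. Cryptology* 13.

Kivva, Y., Mokhtarian, E., Etesami, J. and Kiyavash, N. (2022). Revisiting the general identifiability problem. *UAI*.

Kivva, Y., Novik, A. and Kiyavash, N. (2026). On the incompleteness of do-calculus for universal identifiability. arXiv:2611.08916.

Kundu, R., Shi, X., Kleinsasser, M., Fritsche, L. G., Salvatore, M. and Mukherjee, B. (2024). A doubly robust framework for addressing outcome-dependent selection bias in multi-cohort EHR studies. arXiv:2412.00228.

Qiu, Y., Kovačević, F., Huang, S., Spirtes, P. and Locatello, F. (2026). Towards a holistic understanding of selection bias for causal effect identification. arXiv:2605.13430.

Richardson, T. S., Evans, R. J., Robins, J. M. and Shpitser, I. (2023). Nested Markov properties for acyclic directed mixed graphs. *Ann. Statist.* 51.

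Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. *Math. Modelling* 7.

Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.

Tian, J. and Pearl, J. (2002). A general identification condition for causal effects. *AAAI*.

Tikka, S., Hyttinen, A. and Karvanen, J. (2021). Causal effect identification from multiple incomplete data sources: a general search-based approach. *J. Stat. Softw.* 99(5).

# Supplementary Materials

## S1 Preliminary Lemmas

Call $H\subseteq V$ *sealed* if $\mathrm{fa}(H)\setminus T\subseteq H$. Then $q_T[H]$ is a function of $x_T$. It is positive and finite almost everywhere, because $q[H]$ is a positive probability density in $x_H$. The first lemma is the decomposition of Tian and Pearl (2002), applied to the margin on $T$.

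**Lemma S1.**

*(a) Suppose $H'\subseteq H$ and no arrow goes from $H\setminus H'$ to $H'$. Then $q[H']=\int q[H]\,dx_{H\setminus H'}$. If $H$ is sealed, so is $H'$, and $q_T[H']=\int q_T[H]\,dx_{(H\setminus H')\cap T}$.*

*(b) Suppose a sealed set $H$ is the disjoint union of $H_1$ and $H_2$, with no $T$-link between them. Then both are sealed, $q_T[H]=q_T[H_1]\,q_T[H_2]$, and both factors are computable from $q_T[H]$.*

*Proof.* For (a), integrate in reverse topological order.

For (b), a variable in $\mathrm{fa}(H_1)\setminus T$ belongs to $H$ and is $T$-linked to $H_1$, so it belongs to $H_1$. The same holds for $H_2$, so the integral factorizes. Let $H^i$ consist of the first $i$ nodes of $H$ in topological order. Part (a) gives
$$q_T[H^i]=q_T[H^i\cap H_1]\;q_T[H^i\cap H_2]$$
as a function computable from $q_T[H]$. Only one factor changes from $i-1$ to $i$, so both are obtained inductively by division. ∎

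The set $V$ is sealed and $q_T[V]=p(x_T)$. Hence, in any pruning, $p(x_T)$ determines $q_T$ for the part of $V$ retained at each step, and for the part of $V$ deleted at each step (P2). In particular, **$p(x_T)$ determines $q_T[C]$ for every external $C$.**

**Lemma S2.** *A $T$-component of $R$ that satisfies (E1) is also a $T$-component of $V^*$. Moreover $Y\subseteq M$, $\mathrm{fa}(E)\setminus B\subseteq M$, and*
$$p(x_M\mid x_Z,do(x_I))\ \propto\ q[E]\prod_{C\text{ external}}q_T[C].\tag{S1}$$

*Proof.* A variable in $\mathrm{fa}(R)\setminus B$ lies in $V^*$ and is $B$-linked to $R$, so it lies in $R$. Also, $\mathrm{fa}(V^*\setminus R)$ contains no variable of $R\setminus Z$. Under intervention, $x_{V^*}$ has density $q[R]\,q[V^*\setminus R]$. The conditional density of $x_{R\setminus Z}$ given $x_Z$ is therefore proportional to $q[R]$.

Let $C$ satisfy (E1), and let $j\in\mathrm{fa}(C)\setminus T$. Then $j\notin Y\cup B$, so $j\in R$ and hence $j\in C$. Any node of $V^*$ whose family contains $j$ is both $B$-linked and $T$-linked to $C$, so it belongs to $C$. This proves the first claim. It also shows that integrating out $x_{C\setminus T}$ replaces $q[C]$ by $q_T[C]$ and changes no other factor. Doing so for each external $C$ gives (S1) and $Y\subseteq M$.

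Finally, a variable in $\mathrm{fa}(E)\setminus B$ lies in $R\setminus Z$. If it is outside $T$, it is $T$-linked to $E$ and so belongs to $E$. ∎

The next lemma is a version of the parity constructions of Shpitser and Pearl (2006) and Evans (2018).

**Lemma S3.** *Let $C_1,\dots,C_m$ be node sets with a common element, each carrying a spanning tree. Attach an independent uniform sign, called a key, to each edge of each tree. Let $\kappa_{ia}$ be the product of the keys of tree $i$ at node $a$. Suppose the nodes draw variables $\sigma_a$ in topological order, with mass functions*
$$\nu_a(\sigma_a)\Big\{1+\sum_{i:\,a\in C_i}\kappa_{ia}\phi_{ia}\Big\}.$$
*Here $\phi_{ia}$ may depend on $\sigma_a$, on earlier $\sigma$'s and on fixed covariates. It has $\nu_a$-mean zero in $\sigma_a$, and $\sum_i|\phi_{ia}|<1$. Then, averaged over the keys, the joint mass function is*
$$\prod_a\nu_a(\sigma_a)\;\Big\{1+\sum_i\prod_{a\in C_i}\phi_{ia}\Big\}.$$
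*If an intervention removes the factors of some nodes, the same formula holds for the others, with the sum restricted to the sets $C_i$ that contain no removed node.*

*Proof.* Expand the product. A term survives averaging only if each key occurs in it an even number of times. Since tree $i$ is connected, summand $i$ must be chosen at all nodes of $C_i$ or at none. The common node chooses at most one summand, so at most one $i$ is chosen. ∎

## S2 Proof of Theorem 3.1: Sufficiency

Follow the pruning that produces $F^+$, and write the current set as $H\cup\{S\}$. We show that the data determine $\Phi_H=q[H]\,\pi(x_A)$. For $H=V$ this is (3.1). Suppose one step replaces $H$ by $H'$, and put $L=H\setminus H'$.

In a step (P1), $L$ contains no parent of $H'\cup\{S\}$. Lemma S1(a) gives
$$\Phi_{H'}=\int\Phi_H\,dx_L.$$

In a step (P2), no variable of $L\setminus T$ occurs in $\mathrm{fa}(H')\cup A$. Hence
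$$\Phi_{H'}=\frac{1}{q_T[L]}\int\Phi_H\,dx_{L\setminus T},$$
and $q_T[L]$ is known from the external sample.

We thus obtain $\Phi_F$ and $q[V\setminus F]=\Phi_V/\Phi_F$. Integrating the latter in reverse topological order and taking ratios gives each $p_v$ with $v\notin F$. This determines $q[E\setminus F]$.

Now write
$$\Phi_F=q[E\cap F]\cdot\big\{q[F\setminus E]\,\pi\big\}.$$
The factor in braces depends only on the variables in $\mathrm{fa}(F^+\setminus E)$. Fix all variables outside $\mathrm{fa}(E\cap F)$ at $x^0$. By (3.2), this factor becomes a function of $x_B$ alone. It cancels on normalization, so (S1) yields (3.3).

The criterion requires at most $|V|+1$ closures, each obtained by $O(|V|)$ graph searches. ∎

## S3 Proof of Theorem 3.1: Necessity

Suppose $j^*\in\mathrm{fa}(E\cap F)\cap\mathrm{fa}(F^+\setminus E)$ and $j^*\notin B$. We construct positive laws $p,p'$ that factorize over $G$, agree on $T$, have different targets, and have a ratio $h=p'/p$ depending only on $x_A$. This is enough, because the choices
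$$\pi_k=\frac{h}{1+h},\qquad \pi_k'=\frac1{1+h}\tag{S2}$$
satisfy $p\,\pi_k=p'\pi'_k$ for every $k$. Our $\log h$ will be affine, so these selection models are logistic.

### S3.1 A translation that the data do not detect

Consider real arrays $(c_{vj})$, indexed by $v\in F^+$ and $j\in\mathrm{fa}(v)$, such that $\sum_v c_{vj}=0$ for every $j$. Put
$$\ell_v(x)=\sum_j c_{vj}x_j,\qquad m_v=\sum_{j\notin T}c_{vj},\qquad \lambda_j=\sum_{v\in E\cap F}c_{vj}.$$
We claim that some rational array satisfies
$$m_v>0\ \text{ and }\ c_{vv}\ne0\ \text{ for all }v\in F,\qquad \lambda_{j^*}\neq0.\tag{S3}$$

Take a spanning tree of $T$-links on $F^+$, rooted at $S$, and start from the zero array. For each $v\in F$, let $u$ be its parent in the tree, and let $j\notin T$ be a variable that their families share. Add the number of nodes in the subtree at $v$ to $c_{vj}$, and subtract it from $c_{uj}$. This gives $m_v=1$ for every $v\in F$. So the inequalities $m_v>0$ define a nonempty open subset of the linear space of arrays.

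The functional $c_{vv}$ is not identically zero on this space, since $v$ also occurs in the family of a child in $F^+$. Neither is $\lambda_{j^*}$, by the choice of $j^*$. Finitely many hyperplanes cannot cover an open set, and rational arrays are dense. This proves the claim.

For $v\notin F$, let $x_v$ be uniform on $\{0,1\}$, regardless of its parents. For $v\in F$, let $x_v$ range over the lattice $n_v^{-1}\mathbb Z$, with
$$p_v\ \propto\ \exp\{-\ell_v(x)^2/(2m_v)\}.$$
Choose the positive integers $n_v$ in topological order so that $c_{vj}x_j/c_{vv}\in n_v^{-1}\mathbb Z$ for every value of every parent $j$. The normalizing constant of $p_v$ then does not depend on the parents.

Let $\delta$ be the indicator vector of $F\setminus T$, and put $p'(x)=p(x-\delta)$. This law factorizes over $G$. It agrees with $p$ on $T$, because $\delta_T=0$.

Every variable in $\mathrm{fa}(F^+)\setminus T$ belongs to $F$, since otherwise it could be added to the closure. Hence $\ell_v(\delta)=m_v$, and
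$$p'_v/p_v=\exp\{\ell_v(x)-m_v/2\}\quad(v\in F),\qquad p'_v=p_v\quad(v\notin F).$$
The column sums of the array vanish, so $h\propto\exp\{-\ell_S(x)\}$. This depends only on $x_A$.

Fix a value $x_B$. The factors $q_T[C]$ in (S1) agree in the two models. By Lemma S2,
$$p'(x_M\mid x_Z,do(x_I))\ \propto\ p(x_M\mid x_Z,do(x_I))\,\exp\Big\{\sum_{j\in M}\lambda_jx_j\Big\},$$
and $j^*\in M$. Both laws have full support and finite moments. A nonconstant exponential tilt strictly increases the mean of its exponent, so some $x_w$ with $w\in M$ has different means in the two models. There is consequently a function $f$ with values $\pm1$ such that
$$\mathbb E\{f(x_w)\mid x_Z,do(x_I)\}\neq \mathbb E'\{f(x_w)\mid x_Z,do(x_I)\}.\tag{S4}$$

It remains to transfer this difference to $Y$ without revealing it to the external sample.

### S3.2 Encoding the difference

We append two layers of new $\pm1$ coordinates to the nodes, using the same positive kernels in both models. The old coordinates ignore the new ones, so $h$ is unchanged.

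To apply Lemma S3 to an $N$-connected set, take a spanning tree of $N$-links. Store the key of each link as a new coordinate of a shared variable outside $N$, where both ends can read it. All $\nu_a$ are uniform, and $\epsilon=1/3$. "Under intervention" now means that the old coordinates of $I$ are set to $x_I$ and its new coordinates are drawn uniformly.

The first layer consists of keys, signs $\sigma_a$, and a sign $\kappa^*$. The last is either the constant $1$ or a new coordinate of a node in $Y\cup B$. For a set $C$ with $w\in C\subseteq R$, the layer will have three properties.

- **(a)** The keys, and $\kappa^*$ if it is a coordinate, are stored outside $T$. Without intervention, the law of $\sigma$ given the old coordinates depends on them only through $x_T$.
- **(b)** Within this layer, only $\sigma_w$ reads an old coordinate, and no coordinate reads $\sigma_w$.
- **(c)** Under intervention, $\mathbb E(\kappa^*\prod_{a\in C}\sigma_a\mid\text{old coordinates})=\gamma f(x_w)$ for a constant $\gamma\ne0$.

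Write $f_w=f(x_w)$, and $f_a=1$ for $a\neq w$. Since $w\in M$, one of the following cases applies.

**Case 1: $w\in T$.** Take $C=\{w\}$, $\kappa^*=1$ and $\phi_w=\epsilon\sigma_wf_w$. The three properties are immediate.

**Case 2: $w\notin T$, and its $T$-component $C$ in $R$ violates (E1).** Some $a_0\in C$ has in its family a variable $o\in(Y\cup B)\setminus T$. Append a uniform sign $\kappa^*$ to $o$. Use one tree of $T$-links on $C$, with $\phi_a=\epsilon\sigma_af_a$, multiplied by $\kappa^*$ when $a=a_0$. Given $\kappa^*$ and the old coordinates, $\sigma$ has mass function proportional to
$$1+\epsilon^{|C|}\kappa^*f(x_w)\prod_{a\in C}\sigma_a.$$
This gives (c). Averaging over $\kappa^*$ makes $\sigma$ uniform, which gives (a). Property (b) holds by construction.

**Case 3: $w\notin T$, and its component $C$ satisfies (E1) but not (E2).** Put $\bar C=\mathrm{cl}(C)$. This set meets $I$. Otherwise it would be a $T$-connected subset of $V^*$ strictly containing $C$, contrary to Lemma S2.

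Let each node of $\bar C\setminus C$ choose a child in $\bar C$. Take $\kappa^*=1$, and use two trees of $T$-links, one on $C$ and one on $\bar C$. On $C$, put $\phi_{1a}=\epsilon\sigma_af_a$, multiplied by $-\epsilon^{|\bar C\setminus C|}$ when $a=w$. On $\bar C$, put
$$\phi_{2a}=\epsilon\,\sigma_af_a\prod_{b\text{ chooses }a}\sigma_b.$$
Each $\sigma_b$ with $b\notin C$ occurs twice in the product over $\bar C$. Therefore
$$\prod_{a\in\bar C}\phi_{2a}=\epsilon^{|\bar C|}f(x_w)\prod_{a\in C}\sigma_a=-\prod_{a\in C}\phi_{1a}.$$
Without intervention the two terms cancel and $\sigma$ is uniform, giving (a). Under intervention only the term for $C$ remains, giving (c). Property (b) holds because $w$ chooses no child.

### S3.3 Carrying the difference to the target

Let each node of $R\setminus(Y\cup Z)$ choose a child in $V^*$. That child lies in the same $B$-component. Apply Lemma S3 separately to each $B$-component $R_i$ of $R$, with a tree of $B$-links and new signs $\tau_a$. Take
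$$\phi_a=\epsilon\,\tau_a\prod_{b\text{ chooses }a}\tau_b,$$
multiplied by $\sigma_a$ when $a\in C$. Given the old coordinates and the first layer, $\tau$ has mass function proportional to
$$\prod_i\Big\{1+\epsilon^{|R_i|}\prod_{a\in R_i\cap(Y\cup Z)}\tau_a\prod_{a\in R_i\cap C}\sigma_a\Big\}.\tag{S5}$$

This second layer is generated from $\sigma$ and fresh randomness only. By (a), the enlarged models still agree on all coordinates of $T$.

Let $\zeta$ collect the new coordinates of $B$. Under intervention, $\zeta$ is independent of the old coordinates and has the same law in both models. For its first-layer part, this follows from (b), since $w\notin B$. Its second-layer part consists of the $\tau_a$ with $a\in R\cap Z$. By (S5) these are uniform and independent of everything earlier, since each $R_i$ meets $Y$.

Suppose the enlarged models had the same target. Under intervention and given the old $x_Z$, they would then have the same joint law of $\zeta$ and all coordinates of $Y$. The statistic $\kappa^*\prod_{a\in R\cap(Y\cup Z)}\tau_a$ is a function of these variables. By (S5) and (c), its conditional mean is
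$$\epsilon^{|R|}\,\gamma\;\mathbb E\{f(x_w)\mid x_Z,do(x_I)\}.$$
This differs between the models by (S4), a contradiction. Applying (S2) completes the proof. ∎

## S4 Proofs of Theorems 3.2 and 3.3

The reduction rests on whether the selection variables can be split into two sets, each harmless on its own. An analogous two-set condition governs secure multiparty computation (Hirt and Maurer, 2000).

### S4.1 Construction

We reduce from monotone 3-SAT, which is NP-complete (Gold, 1978). Each clause $e$ lists three Boolean variables $v_{e1},v_{e2},v_{e3}$ and a value $c(e)\in\{0,1\}$. It is violated when all three variables equal $c(e)$.

Form an undirected network with terminals $y,d_1,d_2$. Its other vertices, called *switches*, are $s_0,s_1,g_0,g_1$, the Boolean variables, and three vertices $a_{e1},a_{e2},a_{e3}$ for each clause. Its edges are called *wires*. The *early* wires form the path $y-s_0-s_1-d_1$. The *late* wires are:

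- $y-s_1$, and $y-v$ for each Boolean variable $v$;
- $s_{1-c}-g_c-d_2$ for $c=0,1$;
- for each clause, with $c=c(e)$, the chain $s_{1-c}-a_{e1}-a_{e2}-a_{e3}-d_2$ and the paths $v_{ei}-a_{ei}-g_c$ for $i=1,2,3$.

To obtain the diagram, replace each wire $a-b$ by $a\leftrightarrow r\leftrightarrow b$, where $r$ is a new measured node called a *relay*. Let $N_1$ and $N_2$ be the early and late relays. Add arrows from $N_1$ to $d_1$, from $N_1\cup N_2$ to $d_2$, and from both $d_1$ and $d_2$ to $y$. The parents of $S$ are the switches. The target is $p(x_y\mid do(x_{d_1},x_{d_2}))$.

The diagram has size linear in the formula. A *bad path* is either the early path from $y$ to $d_1$, or any path of wires from $y$ to $d_2$.

### S4.2 A satisfiable formula gives a recoverable target

Colour each Boolean variable by a satisfying assignment. Give $s_c$ and $g_c$ colour $c$, and give $a_{ei}$ the colour opposite to that of $v_{ei}$.

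No bad path has all its switches of one colour. This is clear for the early path. A one-coloured path from $y$ cannot continue past a Boolean variable. From $s_{1-c}$, it can continue only along the chain of a clause with $c(e)=c$. Completing that chain would force all three variables of the clause to equal $c$.

**Reweighting one colour class.** Let $J$ be a colour class. Take any model, and reweight it by $\prod_{j\in J}\rho_j(x_j)$, where each $\rho_j$ is positive with mean one. Call the result $\tilde p$. We claim that the target of the original model equals the g-formula (Robins, 1986)
$$\int\tilde p(x_{N_1})\,\tilde p(x_{N_2}\mid x_{N_1},x_{d_1})\,\tilde p(x_y\mid x_{N_1},x_{d_1},x_{N_2},x_{d_2})\,dx_{N_1}dx_{N_2}.\tag{S6}$$

Integrate out the switches. Each switch in $J$ leaves one factor joining its unmeasured parents, and the other switches leave none. Let $u_y$ denote the unmeasured parents of $y$. None of them is a parent of a switch, so the reweighting does not change their marginal law.

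Given the relays and $d_1,d_2$, the law of the unmeasured variables factorizes into blocks. Two of these variables are joined when they share a child that is a relay, $d_1$, $d_2$, or a switch in $J$. No bad path has all its switches in $J$, so no block meeting $u_y$ contains a parent of $d_2$. Hence, under $\tilde p$,
$$u_y\perp d_2\mid N_1,d_1,N_2.$$
After integrating out $N_2$ and $d_2$, the same argument for the early path gives
$$u_y\perp d_1\mid N_1.$$
Using these two independences in turn reduces (S6) to $\int p_y(x_y\mid x_{d_1},x_{d_2},u_y)\,p(du_y)$, which is the target.

**Comparing two models.** Let two models have the same cohort law. They then have the same conditional law of the other measured variables given the switches. In each model the switches are mutually independent.

Form $\tilde p$ from the common conditional law and independent switches. Take the marginals of colour 1 from the first model and those of colour 0 from the second. This $\tilde p$ is the first model reweighted on colour 0. It is also the second model reweighted on colour 1. Both targets therefore equal (S6).

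### S4.3 An unsatisfiable formula gives an unrecoverable target

Given any colouring $\omega$ of the switches by 0 and 1, the following procedure finds a one-coloured bad path.

1. Inspect $s_0$ and $s_1$. If their colours agree, return the early path. Otherwise rename the colours, for the remaining steps, so that $s_c$ has colour $c$.
2. Inspect all Boolean variables, and take the first violated clause $e$. Put $c=c(e)$.
3. Inspect $g_c$. If it has colour $1-c$, return $y-s_{1-c}-g_c-d_2$.
4. Inspect $a_{e1},a_{e2},a_{e3}$. If some $a_{ei}$ has colour $c$, return $y-v_{ei}-a_{ei}-g_c-d_2$ for the first such $i$. Otherwise return the path from $y$ along the chain of $e$.

Let $f(\omega)$ be the original colour of the returned path. Call a set $J$ of switches *admissible* if $J=\{s_0,s_1\}$, with terminal $d=d_1$, or if $J\cup\{y,d_2\}$ is connected by wires, with terminal $d=d_2$.

Every inspected switch lies on the returned path or is wired to a vertex of it. Thus every set that contains the switches of the path and consists of inspected switches is admissible.

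The outcomes of the procedure partition the colourings into subcubes. Expand the indicators of the subcubes with $f=1$ in the variables $\omega_j$, and those with $f=0$ in the variables $1-\omega_j$. This gives
$$f(\omega)=\sum_J\beta_J\prod_{j\in J}\omega_j=1+\sum_J\beta'_J\prod_{j\in J}(1-\omega_j),\tag{S7}$$
with both sums over admissible sets. The two expressions are multilinear and agree on the cube, so they agree for all real $\omega$.

Let every measured variable take values $\pm1$. For a switch, let $\nu_j$ have mean $-1/2$ in the first model and $1/2$ in the second, and put $\omega_j=x_j+1/2$. Then $\omega_j$ is centred in the first model, and $1-\omega_j$ is centred in the second. All other $\nu_a$ are uniform.

For each admissible $J$, choose a tree of wires on $J\cup\{y,d\}$, using the early path when $d=d_1$. Let $C_J$ consist of these vertices and the relays of the tree. Its bidirected edges contain a spanning tree, whose unmeasured nodes carry the keys. Each relay in $C_J$ is a parent of $d$.

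Define the first model by Lemma S3, with the following functions on $C_J$:
$$\phi_j=\epsilon\omega_j,\qquad\phi_r=\epsilon x_r,\qquad\phi_d=\epsilon x_d\prod_{r\in C_J}x_r,\qquad\phi_y=\eta\beta_J\epsilon^{1-|C_J|}x_yx_d.$$
Here $j$ ranges over switches and $r$ over relays. The product of these functions is $\eta\beta_Jx_y\prod_{j\in J}\omega_j$.

For the second model, replace $\omega_j$ by $1-\omega_j$ and $\beta_J$ by $\beta'_J$. Also add the set $\{y\}$, with $\phi_y=\eta x_y$. Choose $\epsilon>0$, and then $\eta>0$, small enough for Lemma S3 to apply to both models.

By (S7), in both models the other measured variables have conditional mass function proportional to $1+\eta x_yf(\omega)$ given the switches. The ratio of the two measured laws thus depends only on the switches, and (S2) makes the cohort laws equal.

Intervening on $d_1$ and $d_2$ removes every term $C_J$. The mean of $x_y$ is then $0$ in the first model and $\eta$ in the second. All state spaces used here are finite, so Theorem 3.2 follows in both of its versions. ∎

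### S4.4 Proof of Theorem 3.3

The diagram is the construction above with the early wires only. Colour $s_0$ and $s_1$ differently. The argument of Section S4.2, with $d_2$ and $N_2$ omitted, proves recoverability.

Now give the two switches means $\mu_0,\mu_1\in(-1,1)$. For small $|\eta|$, the construction of Section S4.3 realizes the conditional mass function proportional to
$$1+\eta x_y\{(x_{s_0}-\mu_0)(x_{s_1}-\mu_1)-\mu_0\mu_1\},$$
and the interventional mean of $x_y$ is $-\eta\mu_0\mu_1$. Choose the selection probability so that the switches are uniform in the cohort. The cohort law is then proportional to
$$1+\eta x_y\{x_{s_0}x_{s_1}-\mu_1x_{s_0}-\mu_0x_{s_1}\}.$$

Its derivative in $\eta$ is affine in $(\mu_0,\mu_1)$. If an identifying formula were differentiable at the uniform law, the chain rule would make $-\mu_0\mu_1$ affine as well, which is false.

A do-calculus derivation produces a formula built from cohort probabilities by sums, products and quotients. Such a formula is differentiable at every positive law, so no derivation exists. ∎

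## S5 Finite State Spaces

For $i=1,2$, take the arrows $r_i\to u_i\leftarrow s_i\to t_i$, and add $u_1\to t_2$ and $u_2\to t_1$. Let
$$A=\{r_1,r_2,t_1,t_2\},\qquad T=\{u_1,u_2,t_1,t_2\}.$$
Consider the target $p(t_1\mid s_1,u_2)$. Here $F=V$ and $E=\{t_1\}$, so (3.2) fails. We show that the target is nevertheless recoverable among models with finite state spaces.

Let $p$ and $p'$ have the same data. By (3.1), $h=p'/p$ depends only on $x_A$. No family contains two variables of $A$, so
$$h=\alpha_1(r_1)\,\alpha_2(r_2)\,g_1(t_1)\,g_2(t_2).$$

Put $C_i=\{r_i,s_i,u_i,t_i\}$. The sets $\mathrm{fa}(C_1)$ and $\mathrm{fa}(C_2)$ share only $u_1$ and $u_2$, and no family contains both. Hence, for some positive functions $\gamma_1,\gamma_2$,
$$\frac{q'[C_1]}{q[C_1]}=\alpha_1g_1\frac{\gamma_1(u_1)}{\gamma_2(u_2)},\qquad\frac{q'[C_2]}{q[C_2]}=\alpha_2g_2\frac{\gamma_2(u_2)}{\gamma_1(u_1)}.$$

Lemma S1 gives $q'_T[C_1]=q_T[C_1]$. Divide this identity by $\gamma_1(u_1)$ and sum over $u_1$. The result is
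$$\mathbb E\{\alpha_1(r_1)\}\,\frac{g_1(t_1)}{\gamma_2(u_2)}=\frac{\sum_{u_1}q_T[C_1]/\gamma_1(u_1)}{\sum_{u_1}q_T[C_1]}.$$
The right side is a weighted average of $1/\gamma_1$. Writing $\operatorname{osc}$ for maximum minus minimum, we obtain
$$\operatorname{osc}\log g_1+\operatorname{osc}\log\gamma_2\le\operatorname{osc}\log\gamma_1.$$
The same inequality holds with the indices exchanged. All terms are finite, so adding the two shows that $g_1$ and $g_2$ are constant. Thus $h$ does not depend on $t_1$. Since $t_1$ has no child in $V$, its conditional law given its parents is the same in both models. ∎
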